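\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\title{A Separator or a Dense Minor:\\
A Short Route to Vertex Separators in Special Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spalding-Jamieson proved that a polynomial-time algorithm, given only the graph,
can find small balanced vertex separators in genus-$g$ graphs,
$K_h$-minor-free graphs, geometric graphs, and graphs with hereditary strongly
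sublinear separators, even in the presence of outliers. We give a short proof of
this theorem, with all of its size and running-time guarantees.

The core is a one-page breadth-first-search argument that finds either a small
separator or a dense minor of bounded degree. It replaces circle packings,
multicommodity flows, and padded decompositions. It also improves the theorem's
bounds to $O(\sqrt{gn})$ and $O(h\log h\sqrt n)$, deterministically and without
an embedding. For geometric graphs, one explicit Lipschitz map replaces M\"obius
normalization and the estimates on spherical caps.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, $m$ edges, and maximum
degree $\Delta$. A \defn{separator} of $G$ is a set of vertices whose deletion
leaves no component with more than $2n/3$ vertices.

Separators of size $O(\sqrt n)$ exist in planar graphs~\cite{LT79}, and of size
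$O(\sqrt{gn})$ in graphs of genus $g$~\cite{GHT84}. Alon, Seymour, and
Thomas~\cite{AST90} obtained $O(h^{3/2}\sqrt n)$ for $K_h$-minor-free graphs.
Miller, Teng, Thurston, and Vavasis~\cite{MTTV97} obtained
$O_d(k^{1/d}n^{1-1/d})$ for $k$-ply ball graphs and $k$-nearest-neighbour graphs
in $\RR^d$. Most of these proofs start from a drawing or a geometric
representation, which an algorithm may not have.

Spalding-Jamieson~\cite{SJ25} came close to all of these bounds with an algorithm
that needs no representation and tolerates outliers. It rounds a semidefinite
program. The analysis draws on circle packings on surfaces, the flow bounds of
Biswal, Lee, and Rao~\cite{BLR10}, and the padded decompositions of Conroy and
Filtser~\cite{CF25}.

Parts of that theorem have since been sharpened (Table~\ref{tab:history}).
Kolbe and Spalding-Jamieson~\cite{KS26} improved the underlying eigenvalue bounds.
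Le~\cite{Le26} combined padded decompositions with the method of~\cite{AST90}.
Conroy, Le, and Spalding-Jamieson~\cite{CLS26} then proved the optimal bound
$O(h\sqrt n)$, conjectured in~\cite{AST90}, using optimal transport in expanders;
see also Lin~\cite{Lin26}. The construction presented in~\cite{CLS26} is not
polynomial-time. Moreover, $r$ outliers can raise $h$ by $r$, so these clique-minor
bounds do not directly give the $\sqrt r$ dependence of~\cite{SJ25}. For geometric
graphs, the recent algorithms of~\cite{FT26,SS26} read the representation.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
\hline
\textbf{Year}&\textbf{Reference}&\textbf{Separator size}&\textbf{Notes}\\
\hline
\multicolumn{4}{c}{\textbf{$K_h$-minor-free}}\\
1990&\cite{AST90}&$O(h^{3/2}\sqrt n)$&\\
1994&\cite{PRS94}&$O(h\sqrt{n\log n})$&\\
2025&\cite{SJ25}&$O(\min\{\log h,\sqrt{\log\Delta}\}\,h\log h\log\log h\sqrt n)$&Allows outliers\\
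2026&\cite{Le26}&$O(h\sqrt{n\log h})$&Padded decompositions\\
2026&\cite{CLS26}&$O(h\sqrt n)$&Existence\\
\multicolumn{2}{c}{\textbf{This paper}}&$O(h\log h\sqrt n)$&BFS; allows outliers\\
\hline
\multicolumn{4}{c}{\textbf{Genus $g$}}\\
1984&\cite{GHT84}&$O(\sqrt{gn})$&Needs an embedding\\
2025&\cite{SJ25}&$O(\min\{\log^2g,\log\Delta\}\sqrt{gn})$&Allows outliers\\
2026&\cite{KS26}&$O(\min\{\log g,\sqrt{\log\Delta}\}\sqrt{gn})$&\\
\multicolumn{2}{c}{\textbf{This paper}}&$O(\sqrt{gn})$&BFS; allows outliers\\
\hline
\end{tabular}
\caption{Selected separator bounds.}
\label{tab:history}
\end{table}

We prove the whole main theorem of~\cite{SJ25} by elementary arguments. Our
algorithm runs three short routines and keeps the best answer. The first handles
planar, bounded-genus, and minor-free graphs, outliers included. The second
handles geometric graphs and graphs with hereditary separators. The third is
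needed only for one refinement of the last bound.

We write $\log x$ for $\max\{1,\log_2x\}$, and $\tO$ hides powers of $\log n$.
Arithmetic has unit cost, and ``w.h.p.''\ means with probability at least
$1-n^{-c}$ for any fixed $c$. We assume that $G$ has a component with more than
$2n/3$ vertices, since otherwise the empty set is a separator. In particular,
$n=O(m)$.

\subsection{A Separator or a Dense Minor}

The following dichotomy is the main new ingredient.

\begin{theorem}\label{thm:minor}
Given integers $D\ge1$ and $N\ge2D$, a deterministic $O(n^2m)$-time algorithm
returns either
\begin{itemize}[itemsep=0pt]
\item a separator of $G$ of size $O(\sqrt{nND\log D})$, or
\item a simple minor of $G$ with at most $3N$ vertices, exactly $DN$ edges, and
maximum degree at most $2D$.
\end{itemize}
\end{theorem}

For example, if $D$ is a large constant and $N\ge g$, then Euler's formula
excludes the second outcome in a graph of genus $g$.

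\subsection{Separators from Hidden Witnesses}

The other two routines rely on an object that must exist but is not given to them.

\begin{definition}
A \defn{witness of cost $\sigma$} assigns to each $v\in V$ a point $f_v$ of a
Euclidean space and a number $s_v\ge0$, with $\sum_vs_v^2\le\sigma$, so that:
\begin{enumerate}[label=\textup{(W\arabic*)},itemsep=0pt,leftmargin=3.5em]
\item $\norm{f_u-f_v}\le s_u+s_v$ for every edge $uv$;
\item every set of more than $2n/3$ vertices contains at least $n^2/72$ ordered
pairs $(u,v)$ with $\norm{f_u-f_v}\ge1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:witness}
Given $\sigma\ge1$ such that $G$ has a witness of cost $\sigma$, one can w.h.p.\
find a separator of size $O(\sqrt{\sigma n\log\Delta})$ in $\tO(n^2m)$ time.
\end{theorem}

\begin{theorem}\label{thm:approx}
Given an integer $b\ge1$ such that deleting some $b$ or fewer vertices leaves only
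components of size at most $n/2$, one can w.h.p.\ find a separator of size
$O(b\log^3n)$ in $\tO(n^2m)$ time.
\end{theorem}

\subsection{Main Result}

A \defn{$k$-ply ball graph} in $\RR^d$ is the intersection graph of closed balls
of positive radii such that almost every point lies in at most $k$ of them. The
\defn{$k$-nearest-neighbour graph} of a finite set in $\RR^d$ joins each point to
the $k$ others closest to it. We model outliers as an unknown set $Z$ of vertices
to be deleted.

\begin{theorem}[Main theorem]\label{thm:main}
There is an $\tO(n^2m)$-time randomized algorithm whose only input is $G$ and which
returns a separator. For any $r\ge1$ and any set $Z$ of at most $r$ vertices,
w.h.p.\ the separator has size
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item $O\big(\sqrt{(g+r)n}\big)$, if $G-Z$ has genus at most $g$;
\item $O\big(h\log h\sqrt{rn}\big)$, if $G-Z$ is $K_h$-minor-free;
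\item $O\big(\sqrt{\log\Delta}\,(k^{1/d}n^{1-1/d}+\sqrt{rn})\big)$, if $G-Z$ is a
subgraph of a $k$-ply ball graph or of a $k$-nearest-neighbour graph in $\RR^d$,
where $d\ge2$;
\item $O\big(\min\{\sqrt{(n^a+r)\,n\log\Delta},\ (n^a+r)\log^3n\}\big)$, if every
induced subgraph of $G-Z$ with $n'$ vertices has a separator of size $O((n')^a)$,
where $0\le a<1$ is fixed.
\end{enumerate}
The constants in \textup{(a)--(c)} are absolute.
\end{theorem}

In~\cite{SJ25}, outliers are modelled by \defn{merges}, each of which identifies
two vertices that need not be adjacent. The next statement collects the strongest
bound given there for each class.\footnote{The proof in~\cite{SJ25} also assumes
$d\ge2$. The case $a<0$ is trivial: the components of $H$ then have bounded size,
so for large $n$ the empty set is a separator of $G$.}

\begin{corollary}[{Main theorem of~\cite{SJ25}, Theorems 1.1 and 1.8 there}]
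\label{cor:source}
Suppose that $r$ merges turn $G$ into $H$, where $1\le r\le n/2$. Put
$\mu(x)=\min\{\sqrt{\log\Delta},\,x+\log r\}$. W.h.p., the algorithm of
Theorem~\ref{thm:main} returns a separator of size
\begin{itemize}[itemsep=1pt]
\item $O(\mu(0)\sqrt{rn})$, if $H$ is planar;
\item $O\big(\mu(\log g)\sqrt{rgn\min\{\log^2g,\log\Delta\}}\big)$, if $H$ has
genus $g\ge1$;
\item $O(\mu(\log h)\,h\log h\log\log h\sqrt{rn})$, if $H$ is $K_h$-minor-free;
\item $O(\sqrt{r\log\Delta}\,k^{1/d}n^{1-1/d})$, if $H$ is a $k$-ply ball graph or
a $k$-nearest-neighbour graph in $\RR^d$, $d\ge2$;
\item $O(\mu(0)\sqrt r\,n^{(1+a)/2})$, if $H$ satisfies the separator hypothesis
in \textup{(d)}.
\end{itemize}
\end{corollary}

In the last case, \cite{SJ25} has the factor $\sqrt{\log\Delta}$, or $\mu(\alpha_0)$
under a further assumption involving a padding parameter $\alpha_0\ge0$. Both are
at least $\mu(0)$. Its running times are $\tO(n^2m)$, $\tO(n^4)$, $\tO(nm^2)$, and
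$\tO(nm^2+n^4)$, and our algorithm meets all four. We do not reprove the eigenvalue
bounds or the refined Cheeger inequality of~\cite{SJ25}, which our route bypasses,
and we make no experimental claims.

\section{Technical Ideas}

\subsection{Dense Minors Instead of Clique Minors}

The algorithms of~\cite{AST90,PRS94,Le26,CLS26} surround the largest remaining
component by the branch sets of a clique minor. We borrow two of their ideas. A
branch set may absorb a ball around it if the ball has a small
boundary~\cite{AST90}, and a boundary may be charged to the volume that it cuts
off~\cite{PRS94}. Both ideas are used together in~\cite{Le26,CLS26}.

The hard step in those algorithms is to find a small new branch set that touches
\emph{every} current one. This is where \cite{Le26} uses padded decompositions and
\cite{CLS26} uses optimal transport. We avoid that step. We grow balls around $N$
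branch sets and ask the new set to touch only $D$ of them. If each ball has $Dn/N$
vertices, the pigeonhole principle does this.

The resulting minor is not a clique, but it gains $D$ edges with every new vertex,
so it soon becomes dense. The freedom to choose neighbours also lets us keep its
degrees small. An outlier then destroys few edges, which is all that robustness
requires.

\subsection{Witnesses}

For balls, we normalize by a smallest ball containing half of the centres.
Smallest-ball arguments appear in~\cite{SW98,Har11,FT26}, where a random
concentric cut loses a factor exponential in $d$. In~\cite{SJ25,SS26} this loss is
avoided by M\"obius transformations. We avoid it by using the smallest ball to
define a vector-valued Lipschitz map.

The methods behind Theorems~\ref{thm:witness} and~\ref{thm:approx} are known, and
we include direct proofs so that no work is hidden. A witness is essentially a
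feasible solution of the program studied in~\cite{Roch05,OZ22,SJ25}. We search for
such a solution by matrix multiplicative weights~\cite{AK16,LTW24} and round it as
in~\cite{KLT22,JPV22}. Theorem~\ref{thm:approx} is a weak form of known
approximation results~\cite{LR99,FHL08}. It combines region growing~\cite{LR99}
with the reweighting of short paths, as in~\cite{GK07,BKLLM26}.

\subsection{Results We Use}

Apart from basic probability, we use only these facts.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt,leftmargin=3em]
\item A simple graph with $\nu$ vertices has at most $3\nu+6g$ edges if its genus
is at most $g$ (Euler). It has at most $c_0h\sqrt{\log h}\,\nu$ edges if it is
$K_h$-minor-free, for an absolute constant $c_0$~\cite{Kos84,Tho84}.
\item A $k$-nearest-neighbour graph in $\RR^d$ is a subgraph of a $\tau_dk$-ply
ball graph, where $\tau_d\le3^d$ is the kissing number~\cite{MTTV97}.
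\item Real symmetric matrices satisfy $\tr e^{A+B}\le\tr(e^Ae^B)$
(Golden--Thompson; see~\cite{Bha97}).
\item A suitably scaled random sign matrix with $O(\log n)$ rows w.h.p.\ preserves
all squared distances among $n$ given points within factors $1\pm\frac14$
(Johnson--Lindenstrauss; see~\cite{Ach03}).
\item If $L$ is the Laplacian of a weighted subgraph of $G$ and
$\norm L\le n^{O(1)}$, then $e^{-L}\xi$ can w.h.p.\ be computed to error
$n^{-10}\norm\xi$ in $\tO(m)$ time~\cite{OSV12}. This is needed only for the
running time.
\end{enumerate}

\section{Separators via Dense Minors}

For $C\subseteq V$, let $\partial C$ be the set of vertices outside $C$ that have a
neighbour in $C$.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $\psi=\sqrt{2DN\log(D+1)/n}$. If $\psi>1$, return $V$. Otherwise let
$R=\lceil\log(D+1)/\psi\rceil\le2\log(D+1)/\psi$. Since $1+\psi\ge2^\psi$,
\[
(1+\psi)^R\ge D+1\qquad\text{and}\qquad DR\le\psi n/N .
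\]

We maintain disjoint connected \defn{branch sets}, initially none. Let $C$ be the
component with more than $2n/3$ vertices that remains when they are deleted. Then
$\partial C$ lies in their union. A branch set is \defn{live} if it meets
$\partial C$. Every branch set $B$ will satisfy
\begin{equation}\label{eq:inv}
|B\cap\partial C|\le\psi\,(n/N+|B|).
\end{equation}
We also keep a graph $J$, initially empty, whose vertices are branch sets and
include all the live ones. Its edges join adjacent branch sets, so $J$ is a minor
of $G$. We stop and return $J$ as soon as it has $DN$ edges. Each iteration
performs one of three steps.

\medskip\noindent\textbf{Seed.}
If fewer than $2N$ sets are live, make any one vertex of $C$ a new branch set.
Reset $J$ to the edgeless graph on the live sets and the new set.

\medskip
Suppose instead that at least $2N$ sets are live. As $J$ has fewer than $DN$ edges,
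fewer than $N$ of its vertices have degree $2D$ or more. Choose $N$ live sets of
degree less than $2D$. For a chosen set $B$ and $j\ge1$, let $L_j$ be the set of
vertices at distance $j$ from $B$ in $G[B\cup C]$. Write $L_{<j}$ and $L_{\le j}$
for the corresponding unions of these layers.

\medskip\noindent\textbf{Absorb.}
If some chosen $B$ and some $j\ge1$ satisfy
\[
|L_{<j}|<Dn/N\qquad\text{and}\qquad|L_j|\le\psi\,(n/N+|L_{<j}|),
\]
add $L_{\le j}$ to $B$.

\medskip\noindent\textbf{Link.}
Otherwise every chosen $B$ has $|L_{\le R}|\ge Dn/N$. Indeed, if not, then each of
the first $R$ layers multiplies $n/N+|L_{<j}|$ by more than $1+\psi$, which gives
$n/N+|L_{\le R}|>(D+1)n/N$, a contradiction. The $N$ sets $L_{\le R}$ therefore
have total size at least $Dn$, and some $v\in C$ lies in $D$ of them. Join $v$ to
a neighbour of each of these $D$ branch sets by a path in $C$ with at most $R$
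vertices. Make the union of the paths a new branch set, and add it to $J$ with the
$D$ corresponding edges.

\medskip
Let $X\ne\emptyset$ be the set of vertices that the step takes from $C$. Put
$Y=L_j$ after an absorption, and $Y=X$ otherwise. If $G[C\setminus X]$ has a
component with more than $2n/3$ vertices, it becomes the new $C$. If not, return
$\partial C\cup Y$.

\medskip\noindent\emph{The invariant.}
A new branch set has at most $DR\le\psi n/N$ vertices. After an absorption, only
the vertices of $L_j$ in the enlarged set can have neighbours in $C\setminus X$.
For all other branch sets, $B\cap\partial C$ can only shrink. So \eqref{eq:inv} is
preserved, and no branch set that has ceased to be live becomes live again.

\medskip\noindent\emph{The minor.}
After a seed step, $J$ has at most $2N$ vertices and no edges. Each link adds one
vertex and $D$ edges, so at most $N$ links follow before we reset or stop. Thus $J$
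always has at most $3N$ vertices. Its degrees are at most $2D$ by our choice of
sets.

\medskip\noindent\emph{The separator.}
At most $3N$ sets are live, so \eqref{eq:inv} gives $|\partial C|\le4\psi n$.
Also $|Y|\le2\psi n$. A component of $G-(\partial C\cup Y)$ lies outside $C$, or is
a component of $G[C\setminus X]$, or lies in the set $L_{<j}$ of a final
absorption. Since $Dn/N\le n/2$, it has at most $2n/3$ vertices in each case.

\medskip
There are at most $n$ iterations, each using $O(N)$ breadth-first searches, and
$N\le n$ because $\psi\le1$.
\end{proof}

\section{Separators via Witnesses}

We now prove Theorem~\ref{thm:witness}. Put $\lambda=288\sigma/n$. We may assume
that $\lambda\log\Delta$ is below a small absolute constant, since otherwise $V$ is
a small enough separator.

Fix $U\subseteq V$ with $|U|>2n/3$. For vectors $(x_v)_{v\in U}$ with mean $\bar x$
and a matching $M$ in $G[U]$, write
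\[
\var(x)=\sum_{v\in U}\norm{x_v-\bar x}^2
=\frac1{2|U|}\sum_{u,v\in U}\norm{x_u-x_v}^2,
\qquad x(M)=\sum_{uv\in M}\norm{x_u-x_v}^2 .
\]
The witness has $f(M)\le2\sigma$ by (W1) and $\var(f)\ge n/144$ by (W2). Hence
\begin{equation}\label{eq:match}
f(M)\le\lambda\var(f)\qquad\text{for every matching $M$ in $G[U]$.}
\end{equation}

\subsection{Finding Vectors}

\begin{lemma}\label{lem:vectors}
In $\tO(nm)$ time one can w.h.p.\ find $z_v\in\RR^{O(\log n)}$ and $y_v\ge0$, for
$v\in U$, such that $\var(z)>0$, $\sum_vy_v\le100\lambda\var(z)$, and
$\norm{z_u-z_v}^2\le\max\{y_u,y_v\}$ for every edge $uv$ of $G[U]$.
\end{lemma}

\begin{proof}
Start with the zero matrix $L_0$, indexed by $U$. In round $t\ge0$, let $x_v$ be
column $v$ of $e^{-L_t/2}$, and put $\Phi_t=\var(x)=\tr e^{-L_t}-1$. Applying (F5)
to each row of the matrix in (F4), we compute in $\tO(m)$ time vectors $z_v$ with
\begin{equation}\label{eq:jl}
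\tfrac12\norm{x_u-x_v}^2-n^{-4}\le\norm{z_u-z_v}^2\le2\norm{x_u-x_v}^2+n^{-4}
\qquad(u,v\in U).
\end{equation}
Build a matching $M$ greedily, scanning the edges in nonincreasing order of
$\norm{z_u-z_v}$. If $z(M)>50\lambda\var(z)$, put $L_{t+1}=L_t+L_M$, where $L_M$ is
the Laplacian of $M$. Otherwise stop, and let $y_v$ be the squared $z$-length of
the edge of $M$ at $v$, or $0$ if there is none. Then $\sum_vy_v=2z(M)$, and the
edge inequalities hold by greediness.

It remains to bound the number of rounds. As $L_t$ is a sum of $t$ matching
Laplacians, \eqref{eq:match} shows that some coordinate of $f-\bar f$ has Rayleigh
quotient at most $\lambda t$. This coordinate is orthogonal to the constants, so
$\Phi_t\ge e^{-\lambda t}$.

We prove by induction that $\Phi_t\le ne^{-4\lambda t}$, which is clear for $t=0$.
Given this for $t$, the two bounds force $t\le(\ln n)/(3\lambda)$ and
$\Phi_t\ge n^{-1/3}$. By \eqref{eq:jl}, $\var(z)\ge\Phi_t/2-n^{-3}>0$. If round $t$
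does not stop, then
\[
2x(M)+n^{-3}\ge z(M)>50\lambda(\Phi_t/2-n^{-3}),
\]
so $x(M)\ge10\lambda\Phi_t$, because $288/n\le\lambda\le1$. The eigenvalues of
$L_M$ lie in $\{0,2\}$, so $e^{-L_M}=I-\frac{1-e^{-2}}2L_M$. Since
$\tr(e^{-L_t}L_M)=x(M)$, (F3) gives
\[
\Phi_{t+1}\le\Phi_t-\tfrac25x(M)\le(1-4\lambda)\Phi_t .
\]
This completes the induction. There are thus $O(\lambda^{-1}\log n)=\tO(n)$ rounds.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem:round}
From $z$ and $y$, one can w.h.p.\ find in $\tO(m)$ time sets $A,S\subseteq U$ with
$A\neq\emptyset$ and $|S|=O(\sqrt{\lambda\log\Delta})\,|A|$, such that every
component of $G[U]-S$ that meets $A$ lies in $A$ and has at most $n/2$ vertices.
\end{lemma}

\begin{proof}
Let $\phi_v=\langle z_v,\xi\rangle$ for a standard Gaussian vector $\xi$. Let $p_v$
be the maximum of $|\phi_u-\phi_v|$ over neighbours $u\in U$ with $y_u\le y_v$, or
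$0$ if there are none. Every edge satisfies $|\phi_u-\phi_v|\le\max\{p_u,p_v\}$.

Each $p_v^2$ is a maximum of at most $\Delta$ squared centred Gaussians of variance
at most $y_v$, so $\mathbb E\,p_v^2=O(y_v\log\Delta)$. Also $\var(\phi)$ is a
positive semidefinite quadratic form in $\xi$, with mean $\var(z)$ and second
moment at most $3\var(z)^2$. By the Paley--Zygmund inequality,
$\var(\phi)\ge\var(z)/2$ with probability at least $1/12$. By Markov's inequality,
with probability at least $1/24$ we have in addition
\[
\textstyle\sum_vp_v^2\le\rho^2\var(\phi),
\qquad\text{where }\rho=O(\sqrt{\lambda\log\Delta})\text{ and }\rho\le1 .
\]
Repeat $O(\log n)$ times to obtain such a $\phi$, and shift it to have median $0$.
Then $\sum_v\phi_v^2\ge\var(\phi)>0$.

For $t>0$, put $A_t=\{v:|\phi_v|>t\}$ and
$S_t=\{v:\bigl||\phi_v|-t\bigr|\le p_v\}$. Every edge leaving $\{\phi>t\}$ or
$\{\phi<-t\}$ has an end in $S_t$, namely an end with the larger value of $p$.
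These two sets have at most $n/2$ vertices each, so $(A_t,S_t)$ has the required
component property. By Cauchy--Schwarz,
\[
\int_0^\infty2t\,|S_t|\,dt\le\sum_v4p_v(|\phi_v|+p_v)
\le8\rho\sum_v\phi_v^2=8\rho\int_0^\infty2t\,|A_t|\,dt .
\]
So some $t$ has $A_t\ne\emptyset$ and $|S_t|\le8\rho|A_t|$. We find it by sorting
the $O(n)$ values at which these sets change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Start with $U=V$. While $|U|>2n/3$, apply the two lemmas, add $S$ to the output,
and delete $A\cup S$ from $U$. This happens at most $n$ times. The output is a
separator by the component property. The sets $A$ are disjoint, so its size is
$O(n\sqrt{\lambda\log\Delta})=O(\sqrt{\sigma n\log\Delta})$.
\end{proof}

\section{Class-Specific Witnesses}

\begin{lemma}\label{lem:balls}
Let $d\ge2$, $k<n/2$, and $|Z|\le n/12$. If $G-Z$ is a subgraph of a $k$-ply ball
graph in $\RR^d$, then $G$ has a witness of cost $O(k^{2/d}n^{1-2/d}+|Z|)$.
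\end{lemma}

\begin{proof}
For $v\notin Z$, let $B_v$ be its ball and $c_v$ its centre. Take a smallest closed
ball that contains $c_v$ for at least $n/2$ vertices $v$. Its radius is positive,
since at most $k$ balls share a centre. Translate and scale so that it is $B(0,1)$.
Define
\[
\pi(x)=\begin{cases}
x&\norm x\le2,\\
(4-\norm x)\,x/\norm x&2\le\norm x\le4,\\
0&\norm x\ge4,
\end{cases}
\qquad F(x)=\big(\pi(x),\ \min\{\norm x,4\}\big)\in\RR^{d+1}.
\]
The map $\pi$ is continuous and stretches neither radial nor tangential directions.
So $F$ is $\sqrt2$-Lipschitz. It is constant outside $B(0,4)$, and its image has
diameter less than $6$.

For $v\notin Z$, put $f_v=F(c_v)$. Let $\rho_v$ be the smaller of $1$ and the
radius of $B_v$ if $B_v$ meets $B(0,4)$, and let $\rho_v=0$ otherwise. For
$v\in Z$, put $f_v=F(0)$ and $\rho_v=1$. Set $s_v=6\rho_v$. Then
$\norm{F(x)-f_v}\le s_v$ for all $x\in B_v$. This gives (W1) for edges of $G-Z$,
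whose balls share a point. The diameter bound gives it for edges meeting $Z$.

Each $B_v$ with $\rho_v>0$ contains a ball of radius $\rho_v$ that meets $B(0,4)$
and hence lies in $B(0,6)$. Comparing volumes gives
$\sum_{v\notin Z}\rho_v^d\le6^dk$. By H\"older's inequality,
$\sum_{v\notin Z}\rho_v^2\le36k^{2/d}n^{1-2/d}$, which bounds the cost.

For (W2), note that $\norm{F(x)-F(x')}\ge\min\{1,\norm{x-x'}\}$ whenever
$\norm x\le1$: use $\pi$ if $\norm{x'}\le2$, and the last coordinate otherwise. Any
$U$ with $|U|>2n/3$ contains more than $n/6$ vertices $v$ with $c_v\in B(0,1)$. By
minimality, fewer than $n/2$ centres are at distance less than $1$ from such a
$c_v$. So more than $2n/3-n/2-n/12=n/12$ vertices $u\in U\setminus Z$ have
$\norm{f_u-f_v}\ge1$.
\end{proof}

\begin{lemma}\label{lem:cut}
If $W\subseteq V$ and all components of $G-W$ have at most $n/2$ vertices each,
then $G$ has a witness of cost $|W|$.
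\end{lemma}

\begin{proof}
Here ``each'' includes $W$, that is, $|W|\le n/2$. Map the components of $G-W$ to
distinct standard basis vectors, and map $W$ to $0$. Let $s$ be the indicator of
$W$. Then (W1) is immediate. Each point is the image of at most $n/2$ vertices, and
distinct images are at distance at least $1$. So if $|U|>2n/3$, every $v\in U$ has
more than $n/6$ partners in $U$ for (W2).
\end{proof}

\section{Separators via Reweighted Paths}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $W$ be the unknown set of at most $b$ vertices. Put $\ell=\lceil\log n\rceil+2$,
let $q=\lceil c\log n\rceil$ for a large constant $c$, and put $\psi=3bq\ell^2/n$.
If $\psi>1$, return $V$. Otherwise let $R=\lceil\ell/\psi\rceil+1\le n/(bq\ell)$.
Give every vertex weight $w(v)=1$. We run at most $b\ell$ rounds, each of which
adds at most $qR$ to the total weight. Thus $w(V)\le2n$ throughout.

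A round starts with $U=V$ and $S=\emptyset$, and repeats the following while
$U\ne\emptyset$. Pick $u\in U$, and let $\delta(v)$ be the least total vertex
weight of a $u$--$v$ path in $G[U]$. Define
\[
I_j=\{v:\delta(v)<j\},\qquad F_j=\{v:\delta(v)-w(v)<j\le\delta(v)\}.
\]
Then $F_j$ contains every neighbour of $I_j$ in $U\setminus I_j$. Each $v$ lies in
at most $w(v)$ of the sets $F_j$, so
$|F_1|+\dots+|F_j|\le w(I_j\cup F_j)\le2n$. Since $|F_1|=1$ and
$(1+\psi)^{R-1}>2n$, this sum cannot grow by a factor exceeding $1+\psi$ at every
step up to $R$. Hence some $j\le R$ has $|F_j|\le\psi\,w(I_j\cup F_j)$.

If $|I_j|\le2n/3$, add $F_j$ to $S$ and delete $I_j\cup F_j$ from $U$. If $U$
becomes empty, return $S$. It is a separator of size at most
$\psi\,w(V)=O(b\log^3n)$.

If $|I_j|>2n/3$, the round fails. Sample $q$ independent uniform vertices of $I_j$,
join them to $u$ by paths of weight less than $R$, and double the weight of every
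vertex in the union of these paths.

Components of $G-W$ have at most $n/2$ vertices, so each sampled path meets $W$
with probability at least $1/4$. W.h.p., then, every failed round doubles a weight
in $W$. A weight is doubled only while it is below $R\le n$, so fewer than $\ell$
times. Therefore one of the $b\ell\le n$ rounds succeeds. Each round runs
Dijkstra's algorithm at most $n$ times.
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithms of Theorems~\ref{thm:minor}, \ref{thm:witness},
and~\ref{thm:approx} with their parameters ranging over all powers of two up to
$n$. Abort any run that exceeds its time bound. Among $V$ and those outputs that
are separators, return a smallest. This takes $\tO(n^2m)$ time. Below we round
parameters up to powers of two. Whenever a parameter would exceed $n$, or a size
hypothesis of Lemma~\ref{lem:balls} or~\ref{lem:cut} fails, the bound being proved
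is $\Omega(n)$ and $V$ suffices.

\emph{(a) and (b).} Suppose that Theorem~\ref{thm:minor} returns a minor, with
$N\ge4r$. Delete the at most $r$ branch sets that meet $Z$. What remains is a minor
of $G-Z$ with at most $3N$ vertices and at least $DN-2Dr\ge DN/2$ edges. In case
(a), this contradicts (F1) for $D=32$ and $N\ge\max\{2D,4r,g\}$. In case (b), it
contradicts (F1) for $D>6c_0h\sqrt{\log h}$ and $N\ge\max\{2D,4r\}$. With the least
such parameters we therefore get separators of size $O(\sqrt{(g+r)n})$ and
$O(\sqrt{n(D+r)D\log D})=O(h\log h\sqrt{rn})$, respectively.

\emph{(c).} Combine Lemma~\ref{lem:balls} with Theorem~\ref{thm:witness}. For
nearest-neighbour graphs, first apply (F2) and note that
$(\tau_dk)^{1/d}\le3k^{1/d}$.

\emph{(d).} Let $W$ consist of $Z$, a separator of $G-Z$, and a separator of the
remaining component with more than $n/2$ vertices, if there is one. Then
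$|W|=O(n^a+r)$, and every component of $G-W$ has at most $n/2$ vertices.
Lemma~\ref{lem:cut} and Theorem~\ref{thm:witness} give the first bound, and
Theorem~\ref{thm:approx} gives the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
As in~\cite{SJ25}, let $Z$ be the set of vertices of $G$ involved in a merge. Then
$|Z|\le2r$, and $G-Z$ is an induced subgraph of $H$. The first four bounds follow
from (a)--(c), since $\mu\ge1$ and $\sqrt n\le n^{1-1/d}$.

For the last bound, if $r\ge\sqrt n$ then $\mu(0)=\Omega(\sqrt{\log\Delta})$, and
the first term in (d) suffices because $n^a+r\le2rn^a$. If $r<\sqrt n$, the second
term is $O\big((n^a+\sqrt r\,n^{1/4})\log^3n\big)=O(\sqrt r\,n^{(1+a)/2})$.
\end{proof}

\begin{thebibliography}{BKLLM26}
\small
\setlength{\itemsep}{0pt}

\bibitem[Ach03]{Ach03} D.~Achlioptas. Database-friendly random projections:
Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.} 66, 2003.

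\bibitem[AK16]{AK16} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to
semidefinite programs. \emph{J. ACM} 63, 2016.

\bibitem[AST90]{AST90} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for
nonplanar graphs. \emph{J. Amer. Math. Soc.} 3, 1990.

\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BKLLM26]{BKLLM26} \'E.~Bonnet, T.~Korhonen, H.~Le, J.~Li, and
T.~Masa\v{r}\'ik. Separator theorem for minor-free graphs in linear time.
\emph{STOC}, 2026. arXiv:2512.01587.

\bibitem[BLR10]{BLR10} P.~Biswal, J.~R. Lee, and S.~Rao. Eigenvalue bounds,
spectral partitioning, and metrical deformations via flows. \emph{J. ACM} 57, 2010.

\bibitem[CF25]{CF25} J.~Conroy and A.~Filtser. How to protect yourself from
threatening skeletons: optimal padded decompositions for minor-free graphs.
\emph{STOC}, 2025.

\bibitem[CLS26]{CLS26} J.~Conroy, H.~Le, and J.~Spalding-Jamieson.
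$K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$.
arXiv:2611.00663, 2026.

\bibitem[FHL08]{FHL08} U.~Feige, M.~Hajiaghayi, and J.~R. Lee. Improved
approximation algorithms for minimum weight vertex separators.
\emph{SIAM J. Comput.} 38, 2008.

\bibitem[FT26]{FT26} J.~Fox and J.~Tidor. Separators for intersection graphs of
spheres. arXiv:2603.22204, 2026.

\bibitem[GHT84]{GHT84} J.~R. Gilbert, J.~P. Hutchinson, and R.~E. Tarjan. A
separator theorem for graphs of bounded genus. \emph{J. Algorithms} 5, 1984.

\bibitem[GK07]{GK07} N.~Garg and J.~K\"onemann. Faster and simpler algorithms for
multicommodity flow and other fractional packing problems.
\emph{SIAM J. Comput.} 37, 2007.

\bibitem[Har11]{Har11} S.~Har-Peled. A simple proof of the existence of a planar
separator. arXiv:1105.0103, 2011.

\bibitem[JPV22]{JPV22} V.~Jain, H.~T. Pham, and T.-D. Vuong. Dimension reduction
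for maximum matchings and the fastest mixing Markov chain. Preprint, 2022.

\bibitem[KLT22]{KLT22} T.~C. Kwok, L.~C. Lau, and K.~C. Tung. Cheeger inequalities
for vertex expansion and reweighted eigenvalues. \emph{FOCS}, 2022.
arXiv:2203.06168.

\bibitem[Kos84]{Kos84} A.~V. Kostochka. Lower bound of the Hadwiger number of
graphs by their average degree. \emph{Combinatorica} 4, 1984.

\bibitem[KS26]{KS26} B.~Kolbe and J.~Spalding-Jamieson. On eigenvalue bounds for
bounded genus graphs and minor-free graphs. arXiv:2608.27179, 2026.

\bibitem[Le26]{Le26} H.~Le. A separator for minor-free graphs beyond the flow
barrier. arXiv:2605.05494, 2026.

\bibitem[Lin26]{Lin26} X.~Lin. On separators in $K_h$-minor-free graphs.
arXiv:2610.40270, 2026.

\bibitem[LR99]{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut
theorems and their use in designing approximation algorithms. \emph{J. ACM} 46,
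1999.

\bibitem[LT79]{LT79} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar
graphs. \emph{SIAM J. Appl. Math.} 36, 1979.

\bibitem[LTW24]{LTW24} L.~C. Lau, K.~C. Tung, and R.~Wang. Fast algorithms for
directed graph partitioning using flows and reweighted eigenvalues. \emph{SODA},
2024. arXiv:2306.09128.

\bibitem[MTTV97]{MTTV97} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis.
Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44, 1997.

\bibitem[OSV12]{OSV12} L.~Orecchia, S.~Sachdeva, and N.~K. Vishnoi. Approximating
the exponential, the Lanczos method and an $\tO(m)$-time spectral algorithm for
balanced separator. \emph{STOC}, 2012.

\bibitem[OZ22]{OZ22} S.~Olesker-Taylor and L.~Zanetti. Geometric bounds on the
fastest mixing Markov chain. \emph{ITCS}, 2022.

\bibitem[PRS94]{PRS94} S.~Plotkin, S.~Rao, and W.~D. Smith. Shallow excluded minors
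and improved graph decompositions. \emph{SODA}, 1994.

\bibitem[Roc05]{Roch05} S.~Roch. Bounding fastest mixing.
\emph{Electron. Commun. Probab.} 10, 2005.

\bibitem[SJ25]{SJ25} J.~Spalding-Jamieson. Reweighted spectral partitioning works:
a simple algorithm for vertex separators in special graph classes.
arXiv:2506.01228, 2025 (revised 2026).

\bibitem[SS26]{SS26} J.~Spalding-Jamieson and F.~Stock. Optimal balanced separators
for mixed ball and sphere graphs. arXiv:2612.05392, 2026.

\bibitem[SW98]{SW98} W.~D. Smith and N.~C. Wormald. Geometric separator theorems
and applications. \emph{FOCS}, 1998.

\bibitem[Tho84]{Tho84} A.~Thomason. An extremal function for contractions of
graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95, 1984.

\end{thebibliography}

\end{document}
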